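\documentclass[a4paper,oneside]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cert}{\mathcal{C}}
\newcommand{\Ver}{\mathcal{V}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\cl}[1]{\mathsf{#1}}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Realisation and Complexity of the Entropies of\\
Planar Block Gluing Subshifts of Finite Type}
\author{Claude}
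\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A subshift is block gluing if any two of its rectangular patterns can occur together
whenever they are separated by more than a fixed gap.
Pavlov and Schraudner realised a large class of real numbers as entropies of block gluing
subshifts of finite type in dimensions three and higher, leaving the planar case open.
We prove a realisation theorem in the plane, together with an obstruction of the same form.

Namely, a number $h\geq0$ is the entropy of a block gluing $\Z^2$ subshift of finite type
whenever lower bounds on $h$ with error $1/n$ can be certified
in nondeterministic time $O(n^c)$ for some $c<1$.
Conversely, for every such entropy, these lower bounds can be certified
by an Arthur--Merlin protocol in time polynomial in $n$.
The two conditions differ by a polynomial in the running time and by the use of randomness.
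If $\cl{AM}=\cl{NP}$, they determine exactly which binary sequences
can be written as evenly spaced digits of an entropy.
Unconditionally, for each $c<1$, some of these entropies cannot be approximated
within $1/n$ in time $O(n^c)$.

\medskip\noindent\textbf{Keywords:}
Subshifts of Finite Type, Topological Entropy, Block Gluing, Hierarchical Tilings,
Computational Complexity.

\medskip\noindent\textbf{MSC2020 subject classifications:}
Primary 37B51, 37B40; Secondary 68Q15, 68Q17, 05B45.
\end{abstract}

\section{Introduction}

\subsection{Background}

A \emph{subshift of finite type} (SFT) is the set of colourings of $\Z^d$
that avoid finitely many forbidden patterns.
Its \emph{entropy} is the exponential growth rate, per site, of the number of patterns it contains.
For $d=1$, Lind~\cite{Lind84} showed that the possible entropies are
the non-negative rational multiples of logarithms of Perron numbers.
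For $d\geq2$, Hochman and Meyerovitch~\cite{HM10} showed that they are
the non-negative numbers that an algorithm can approach from above.

The examples of Hochman and Meyerovitch have no mixing properties.
They also proved that a strongly irreducible SFT has a computable entropy,
so that mixing does reduce the set of possible values.
This raised the problem of describing the entropies of SFTs under uniform mixing conditions.

One such condition is \emph{block gluing}, introduced by Boyle, Pavlov and Schraudner~\cite{BPS10}.
It requires that any two rectangular patterns of the subshift can occur together,
in any positions separated by more than a constant gap.
Pavlov and Schraudner~\cite{PS15} proved that the entropy of a planar block gluing SFT
can be approximated within $1/n$ in time $2^{O(n^2)}$.
They also realised a large class of computable numbers as entropies of block gluing SFTs,
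but only for $d\geq3$.
Their obstruction and their construction therefore concern different dimensions.

Later works let the gap grow with the size of the patterns.
Gangloff and Sablik~\cite{GS21} proved that a linear gap imposes no restriction on the entropy.
Gangloff and Hellouin de~Menibus~\cite{GH19} located the threshold for computability of the entropy
among subshifts with a decidable language.
The case of a constant gap has remained poorly understood,
as Salo and T\"orm\"a recently pointed out~\cite{ST26}.

\subsection{Main Result}

We measure the difficulty of a real number $h$ by the cost of proving \emph{lower} bounds on it.
Say that $h$ is \emph{certifiable in time $t$} if a nondeterministic machine, given $n$,
outputs in time $O(t(n))$ a rational number that is at most $h$ on every branch,
and at least $h-1/n$ on some branch.
Say that $h$ is \emph{$\cl{AM}$-certifiable} if such lower bounds can be established
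by an Arthur--Merlin protocol in time polynomial in $n$.
Precise definitions are given in Section~\ref{sec:setting:reals}.

\begin{maintheorem}
The entropy of every block gluing $\Z^2$ SFT is $\cl{AM}$-certifiable,
and can be approximated within $1/n$ in deterministic time $2^{O(n)}$.

Conversely, every $h\geq0$ that is certifiable in time $n^c$ for some $c<1$
is the entropy of a block gluing $\Z^2$ SFT.
\end{maintheorem}

The two parts are Theorems~\ref{thm:obstruction} and~\ref{thm:realisation}.
The second one covers every $h\geq0$ that can be computed within $2^{-m}$
in time $O(2^{cm})$ with $c<1$, for example $\pi$ and all non-negative algebraic numbers.
Since the machine is nondeterministic, it also covers numbers
for which no fast algorithm is expected to exist.

To compare the two parts, take a binary sequence $s$ and consider the numbers
$\sum_{i\geq1}s_i2^{-Ki}$ with $K\geq2$.
If $\cl{AM}=\cl{NP}$, one of them is the entropy of a planar block gluing SFT
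\emph{if and only if} the lexicographic left cut of $s$ belongs to
$\cl{NE}=\cl{NTIME}(2^{O(m)})$ (Corollary~\ref{cor:digits}).
The equality $\cl{AM}=\cl{NP}$ follows from standard circuit lower bound hypotheses~\cite{MV05}.
It is not used in the main theorem.

The theorem falls short of an exact characterisation of the entropies.
Its necessary condition allows randomness and a larger polynomial running time
than its sufficient condition.
Remark~\ref{rmk:exponent} explains why the exponent $1$ is unlikely to be improvable.
We also make no claim about realisation within the smaller class of strongly irreducible SFTs.

Our construction follows the general scheme of Hochman and Meyerovitch~\cite{HM10}:
machines embedded in a hierarchy in the style of Robinson~\cite{Rob71}
control the density of sites that carry free bits.
Here this control has to be quantitative.
We need every locally admissible $n\times n$ square, whether or not it extends to the plane,
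to contain at most $hn^2+O(n)$ free bits.
Block gluing can then be added at no cost in entropy.
On the side of complexity, the closest results are those of Watson and Cubitt~\cite{WC22}
and of Aharonov and Irani~\cite{AI22}, who encode nondeterministic computations
in the digits of the ground state energy density of a fixed Hamiltonian.

\subsection{Overview of the Paper}

\begin{itemize}
\item Section~\ref{sec:setting} contains the definitions.
\item In Section~\ref{sec:obstruction}, we reduce the entropy of a block gluing SFT
to a counting problem on a finite square, and deduce the first part of the theorem.
\item In Section~\ref{sec:padding}, we show that a tileset whose pattern counts have
a linear error term gives a block gluing SFT with the same growth rate.
\item In Section~\ref{sec:construction}, we build a tileset from a machine that certifies $h$.
\item In Section~\ref{sec:counting}, we count its locally admissible patterns.
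\item In Section~\ref{sec:realisation}, we obtain the second part of the theorem
and its consequences.
\item Appendix~\ref{app:notations} lists the notations.
\end{itemize}

\section{Setting}\label{sec:setting}

\subsection{Subshifts and Tilesets}

Logarithms are in base $2$, intervals are intervals of integers,
and distances in $\Z^2$ are measured in the supremum norm.
A \emph{rectangle} is a product of two finite intervals.

Let $\A$ be a finite alphabet.
A \emph{pattern} is a map from a finite subset of $\Z^2$ to $\A$.
An SFT is the set $X\subseteq\A^{\Z^2}$ of configurations that avoid all translates
of finitely many forbidden patterns. We assume throughout that $X$ is non-empty.
A pattern is \emph{locally admissible} if it avoids the forbidden patterns,
and \emph{globally admissible} if it is the restriction of a configuration of $X$.

A \emph{tileset} $\T$ is an alphabet with a set of forbidden patterns,
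each supported on two horizontally or vertically adjacent sites.
We write $Z_\T(a,b)$ for its number of locally admissible patterns on an $a\times b$ rectangle.

\subsection{Entropy and Block Gluing}

Let $N_X(n)$ be the number of globally admissible patterns on $[0,n-1]^2$.
The entropy of $X$ is
\[
h(X):=\lim_{n\to\infty}\frac{\log N_X(n)}{n^2}=\inf_{n\geq1}\frac{\log N_X(n)}{n^2}.
\]

\begin{definition}[Block Gluing]
The SFT $X$ is \emph{block gluing with gap $g$} if any two globally admissible patterns,
supported on rectangles at distance greater than $g$, extend to a common configuration of $X$.
It is \emph{block gluing} if this holds for some $g$.
\end{definition}

Every SFT can be recoded by overlapping blocks so that it is defined by a tileset.
This preserves the entropy, and increases the gap by at most a constant.

\subsection{Certifiable Real Numbers}\label{sec:setting:reals}

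All our machines are multitape Turing machines.
Rational numbers are written as pairs of binary integers.
The next notion is an exponential-time analogue of the left $\cl{NP}$ real numbers of Ko~\cite{Ko91}.

\begin{definition}[Certifiable Numbers]
A number $h\geq0$ is \emph{certifiable in time $t$} if there is a nondeterministic machine
with the following properties.
On input $n\geq1$ in binary, each branch halts after $O(t(n))$ steps
and outputs a rational $q\leq h$.
At least one branch outputs $q\geq h-1/n$.
\end{definition}

In an \emph{Arthur--Merlin protocol}~\cite{Bab85}, Arthur sends a uniformly random string,
Merlin replies, and a deterministic test accepts or rejects.
The acceptance probability is the probability that some reply passes the test.

\begin{definition}[$\cl{AM}$-Certifiable Numbers]
A number $h\geq0$ is \emph{$\cl{AM}$-certifiable} if there is an Arthur--Merlin protocol
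which, given $n\geq1$ and a rational $q$, runs in time polynomial in $n$ and in the length of $q$,
accepts with probability at least $2/3$ if $q\leq h-1/n$,
and accepts with probability at most $1/3$ if $q>h$.
\end{definition}

\section{Computational Obstructions on the Entropy}\label{sec:obstruction}

In this section, $X$ is a block gluing SFT with gap $g\geq1$ and entropy $h$,
defined by a tileset on the alphabet $\A$.
Implicit constants and algorithms may depend on $X$.

\subsection{Consequences of Block Gluing}

The following facts are known~\cite{BPS10,PS15}. We recall their short proofs.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item For all $n\geq1$, we have $hn^2\leq\log N_X(n)\leq h(n+g)^2$.
\item Given $x,y\in X$ and $t\in\Z$, some configuration of $X$ agrees with $x$
on the columns $i<t$ and with $y$ on the columns $i\geq t+g$. The same holds for rows.
\item Some configuration of $X$ is periodic both horizontally and vertically.
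\end{enumerate}
\end{lemma}

\begin{proof}
The lower bound in the first item holds because $h$ is an infimum.
For the upper bound, place $m^2$ globally admissible $n\times n$ patterns
on a square array of step $n+g$.
We can glue those of each row one after the other, and then glue the rows.
Hence $N_X(n)^{m^2}\leq N_X(m(n+g))$, and we let $m\to\infty$.

The second item follows by compactness, after gluing larger and larger rectangles of $x$ and $y$.

For the third item, glue a configuration to a vertical translate of itself
so that rows $0$ and $g+1$ coincide.
Repeating rows $0,\dots,g$ gives a vertically periodic configuration of $X$.
Two of its columns are equal, and we repeat the strip between them.
\end{proof}

\subsection{Framed Patterns}

The first item of the lemma determines $h$ within $O(1/n)$ from $N_X(n)$.
To make use of it, we need to witness global admissibility inside a square of comparable size.

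\begin{proposition}[Framing]\label{prop:frames}
There are integers $p,\gamma\geq1$ and, for each positive multiple $m$ of $p$,
a set $W_m$ of patterns on a square of side $m+O(1)$, such that
\[
hm^2\leq\log|W_m|\leq h(m+\gamma)^2 .
\]
Membership in $W_m$ is decidable in time polynomial in $m$,
and $|W_m|$ is computable in time $2^{O(m)}$.
\end{proposition}

\begin{proof}
Let $b\in X$ have period $p$ in both directions.
Let $S_m:=[-g-1,m+g]^2$.
We call \emph{legs} the four half-infinite strips $I\times J$, where
\[
I\in\bigl\{[-g,-1],\,[m,m+g-1]\bigr\},\qquad
J\in\bigl\{(-\infty,-g-1],\,[m+g,\infty)\bigr\}.
\]
Each leg meets $S_m$ in a segment of $g$ boundary sites, which we call its \emph{port}.
A word on a port is \emph{good} if it extends to a locally admissible colouring of the leg
that is compatible with $b$ on the two adjacent half-columns.
Since $p$ divides $m$, the four finite sets of good words do not depend on $m$.

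Let $W_m$ consist of the locally admissible patterns on $S_m$ that have good words
on the four ports and agree with $b$ on all other boundary sites.
Membership is a local test, and $|W_m|$ can be computed row by row in time $2^{O(m)}$.

Every pattern of $W_m$ is globally admissible: extend it along the legs,
and use $b$ on the rest of the plane.
Therefore $|W_m|\leq N_X(m+2g+2)$.

Conversely, let $x\in X$.
By Lemma~\ref{lem:basic}, there is $x'\in X$ that agrees with $x$ on rows $0,\dots,m-1$
and with $b$ on the rows outside $[-g,m+g-1]$.
Then there is $x''\in X$ that agrees with $x'$ on columns $0,\dots,m-1$
and with $b$ on the columns outside $[-g,m+g-1]$.
The restriction of $x''$ to $S_m$ belongs to $W_m$ and agrees with $x$ on $[0,m-1]^2$.
Therefore $|W_m|\geq N_X(m)$.
Lemma~\ref{lem:basic} now gives the result with $\gamma=3g+2$.
\end{proof}

\begin{theorem}\label{thm:obstruction}
The entropy $h$ is $\cl{AM}$-certifiable,
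and can be approximated within $1/n$ in deterministic time $2^{O(n)}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:frames},
\[
h-\frac{2\gamma h}{m}\leq\frac{\log|W_m|}{(m+\gamma)^2}\leq h .
\]
Take $m=\kappa n$, where $\kappa\geq\max(4,4\gamma h)$ is a fixed multiple of $p$.
The error is then at most $1/(2n)$, which proves the second claim.

For the first claim we use the set size protocol of Goldwasser and Sipser~\cite{GS86}.
We may assume $0<q\leq|\A|$, since otherwise the answer is known.
Put $\Lambda:=q(m+\gamma)^2$ and $\ell:=\lceil\Lambda\rceil+2$.
If $q>h$, then $\log|W_m|<\Lambda$.
If $q\leq h-1/n$, then
\[
\log|W_m|\geq\Lambda+\frac{(m+\gamma)^2}{2n}\geq\Lambda+5 .
\]
Encode the patterns on $S_m$ as binary strings of a common length $O(m^2)$.
Arthur sends a uniformly random affine map $f$ over $\mathbb{F}_2$
from these strings to $\mathbb{F}_2^\ell$.
Merlin must reply with some $w\in W_m$ such that $f(w)=0$.

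The events $f(w)=0$ are pairwise independent,
and the expected number of valid replies is $\mu=|W_m|2^{-\ell}$.
If $q>h$, then $\mu<1/4$, so a valid reply exists with probability less than $1/4$.
If $q\leq h-1/n$, then $\mu\geq4$,
and by Chebyshev's inequality there is no valid reply with probability at most $1/4$.
\end{proof}

\section{Block Gluing from a Surface Bound}\label{sec:padding}

We now turn to realisation.
Let $\T$ be a tileset, and add a \emph{blank} symbol to its alphabet.
For $g\geq1$, let $X_g(\T)$ be the SFT defined by two rules:
\begin{itemize}
\item adjacent non-blank symbols obey the rules of $\T$;
\item in each $(g+1)\times(g+1)$ window, the set of non-blank sites is empty or is a rectangle.
\end{itemize}
We will see that this lets us cut the tilings into independent rectangular pieces,
separated by blank corridors of width at least $g$.
Cutting creates new choices, while the corridors take up room.
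Under the following hypothesis, the second effect prevails.

\begin{theorem}[Padding]\label{thm:padding}
Let $h>0$ and $C\geq0$. Assume that
\[
\log Z_\T(n,n)\leq hn^2+Cn\quad\text{for all }n\geq1,
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{\log Z_\T(n,n)}{n^2}\geq h .
\]
Then, for all large enough $g$, the SFT $X_g(\T)$ is block gluing and has entropy $h$.
\end{theorem}

\begin{proof}
Write $X=X_g(\T)$.
If we take a configuration of $X$ and blank out everything outside a rectangle,
the result still belongs to $X$.
Two configurations obtained in this way, from rectangles at distance greater than $g$,
can be superposed, because no window meets both rectangles.
Hence $X$ is block gluing with gap $g$.
Moreover, a locally admissible square of $\T$ surrounded by blanks is a configuration of $X$.
Thus $N_X(n)\geq Z_\T(n,n)$ and $h(X)\geq h$.

For the upper bound, note first that an $a\times b$ rectangle can be partitioned into squares
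whose sides add up to at most $a+b$. To see this, remove a square of side $\min(a,b)$ and use induction.
Consequently,
\begin{equation}\label{eq:rectangles}
\log Z_\T(a,b)\leq hab+C(a+b).
\end{equation}

Take a globally admissible pattern of $X$ on $[0,n-1]^2$, extend it by blanks,
and let $S$ be its set of non-blank sites.
No $2\times2$ square contains exactly three sites of $S$.
So if a site of $S$ is adjacent to a side of a rectangle $R\subseteq S$ from outside,
the whole segment along that side lies in $S$.
Applying this to maximal rectangles, we see that the connected components of $S$ are rectangles.
Two sites of $S$ at distance at most $g$ lie in a common window, hence in the same component.
The enlarged components $R+[0,g]^2$ are therefore pairwise disjoint.

Call \emph{piece} either a single blank site, of area $1$,
or a locally admissible $a\times b$ pattern of $\T$ with a blank margin of width $g$
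above it and to its right, of area $(a+g)(b+g)$.
Our pattern gives a partition of $[0,n+g-1]^2$ into pieces.
List them in the order of their lower left corners, scanning the rows from bottom to top
and each row from left to right.
The list determines the pattern,
since the corner of each piece is the first site not covered by the earlier ones.

By~\eqref{eq:rectangles}, when $hg>C$,
\[
\sum_{\text{pieces }\pi}2^{-h\cdot\operatorname{area}(\pi)}
\leq2^{-h}+\Bigl(\sum_{a\geq1}2^{(C-hg)a}\Bigr)^2 .
\]
For $g$ large, this is at most $1$.
Splitting according to the first piece, we find by induction on $A$
that there are at most $2^{hA}$ lists of total area $A$.
Hence $N_X(n)\leq2^{h(n+g)^2}$, and $h(X)\leq h$.
\end{proof}

\section{Constructing a Self-Certifying Tileset}\label{sec:construction}

Fix $h>0$, certified by a machine $\Cert$ in time $n^c$ with $0<c<1$.
In this section and the next, we construct a tileset $\T$
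that satisfies the hypotheses of Theorem~\ref{thm:padding}.

\subsection{General Ideas of the Construction}

A \emph{line} is a row or a column. The tiles have four layers.
\begin{itemize}
\item The first layer sorts the lines into levels.
The lines of level $k$ are spaced $2^{k+1}$ apart, and form a grid of their own.
\item The second layer flags one in every $T_k$ lines of level $k$, where $T_k$ grows geometrically.
\item The third layer attaches a digit to each level, and places free bits along the flagged columns.
\item The fourth layer runs a machine on the grid of level $k$ for $T_k-1$ steps.
It certifies that the first $k+1$ levels do not provide too many free bits.
\end{itemize}
The nondeterministic choices of the machines are constant along entire rows.
They thus contribute only $O(n)$ bits to an $n\times n$ square,
and we never need to know how many accepting branches there are.

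\paragraph{Parameters.}
Choose $c'\in(c,1)$ and an integer $M\geq2$ with $(4M)^{c'}\leq M$, and put $B:=4M$.
Let $T\geq2$ be an even integer, to be fixed in Lemma~\ref{lem:time}. Define
\[
T_k:=TM^k,\qquad P_k:=2^{k+1}T_k,\qquad n_k:=2^{k+1}P_k=4TB^k .
\]
In particular, $P_{k+1}=2MP_k$. Expanding $4Th$ in base $B$ gives
\begin{equation}\label{eq:expansion}
h=\sum_{k\geq0}\frac{d_k}{n_k},\qquad d_0=\lfloor4Th\rfloor,\qquad d_k\in[0,B-1]\text{ for }k\geq1 .
\end{equation}

\paragraph{Conventions.}
Rows are oriented rightwards and columns upwards.
A \emph{label} of a line is a component of the tiles that must be constant along that line.
Several rules below compare a site with the nearest site of a given kind on the same line.
Each such rule is implemented by a deterministic finite automaton,
which scans the line in one direction and whose state is recorded in every tile.
All constraints then involve only adjacent tiles.
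The state in which an automaton enters a finite pattern is arbitrary.
Accordingly, we only invoke a rule when all the sites it mentions lie in the pattern.

For each layer, we describe a \emph{standard tiling} of the quadrant $[1,\infty)^2$,
and we analyse an arbitrary locally admissible pattern $\omega$ on $[0,n-1]^2$, with $n\geq16$.
We write $\nu(x)$ for the $2$-adic valuation of $x\geq1$.

\subsection{Layer 1: Levels}

Each line has two labels: a \emph{bit}, and an \emph{index} in $\Z/2T\Z$
which increases by one from each line to the next parallel line.
At every site, each of the two lines is either \emph{passive},
or \emph{active} with a \emph{role} in $\Z/4\Z$. The rules are as follows.
\begin{enumerate}
\item[(L1)] Either both lines have an even role, in which case the site is called a \emph{node},
or one line has an odd role and the other is passive.
\item[(L2)] The role of a line increases by one from each of its active sites to the next.
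\item[(L3)] At a node, the role of each line is twice the bit of the other.
\item[(L4)] Between two sites at which it is crossed by lines with role $1$,
a line is active at least once.
\item[(L5)] Lines of odd index are never passive.
\end{enumerate}

In the standard tiling, the line with coordinate $x$ has index $x\bmod2T$,
and its bit $\beta$ is given by $x/2^{\nu(x)}-1\equiv2\beta\pmod4$.
A row $y$ with $\nu(y)=k$ is active at the multiples $x$ of $2^k$, with role $x/2^k-1$.
Columns are treated symmetrically.
The nodes are thus the sites with $\nu(x)=\nu(y)$,
and row $y$ has role $1$ at $x$ exactly when $\nu(x)=\nu(y)+1$.
Rule (L4) holds because a multiple of $2^{k+1}$ lies between any two integers of valuation $k$.
The other rules are immediate.

Let $k^*$ be the largest integer with $2^{k^*}\leq n/16$.

\begin{lemma}[Reconstruction]\label{lem:levels}
For $0\leq k\leq k^*+1$, there are decreasing sets $V_k$ of columns and $H_k$ of rows of $\omega$,
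with $V_0=H_0=[0,n-1]$, such that the following statements hold,
as well as those obtained by exchanging rows and columns.
\begin{enumerate}
\item[(a)] The set $V_k$ is an arithmetic progression of difference $2^k$,
with $\min V_k<2^{k+1}$ and $\max V_k\geq n-2^{k+1}$.
Every second column of $V_k$ is said to have \emph{level $k$}.
\item[(b)] A row of level $k$ is active at every column of $V_k$.
\item[(c)] A row of $H_k$ is passive at every column of $[\min V_k,\max V_k]\setminus V_k$.
\item[(d)] If $k\leq k^*$, all rows of level $k$ have the same roles along $V_k$,
and these are even exactly at the columns of level $k$.
The set $V_{k+1}$ consists of the other columns of $V_k$ that lie between two columns of level $k$.
Such a column has level $k+1$ if and only if the role there is $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give level $0$ to the lines of odd index.
Then (a) and (c) are clear for $k=0$, and (b) is rule (L5).

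Assume (a)--(c) for some $k\leq k^*$. By (a), the sets $V_k$ and $H_k$ have at least $12$ elements.
By (b) and (c), the columns of $V_k$ give consecutive active sites of any row of level $k$,
so its role increases by one at each step along $V_k$.
At a column of level $k$, both lines are active, so the site is a node.
The roles are therefore even at these columns and odd at the others.
By (L3), they do not depend on the row.
We may thus define $V_{k+1}$ and the columns of level $k+1$ by (d), and similarly for rows.

The odd roles alternate between $1$ and $3$,
and passing from $V_k$ to $V_{k+1}$ moves each endpoint by at most $2^{k+1}$.
This proves (a) for $k+1$.

For (c), let $y\in H_{k+1}$, and let $x\notin V_{k+1}$ lie between the endpoints of $V_{k+1}$.
If $x\notin V_k$, use the induction hypothesis.
Otherwise $x$ has level $k$, so it has an odd role at $y$, and the row is passive by (L1).

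For (b), let $y$ be a row of level $k+1$ and let $x\in V_{k+1}$.
The columns $x\pm2^k$ have level $k$, and have role $1$ at $y$.
By (L4), row $y$ is active somewhere between them.
By (c) for $k$, this can only happen at $x$.
\end{proof}

Call a site \emph{regular} if, for some $k\leq k^*$,
it belongs to $V_k\times H_k$ and lies on a line of level $k$.

\begin{corollary}\label{cor:regular}
All but $O(n)$ sites of $\omega$ are regular.
The indices and bits of the lines determine the regular sites and the roles at these sites.
The two lines through a regular node have the same level.
\end{corollary}

\begin{proof}
At most two columns of $V_k$ neither have level $k$ nor belong to $V_{k+1}$,
and likewise for rows. The number of irregular sites is thus at most
\[
\sum_{k\leq k^*}2\bigl(|V_k|+|H_k|\bigr)+|V_{k^*+1}|\,|H_{k^*+1}|
\leq\sum_{k\leq k^*}4\Bigl(\frac{n}{2^k}+1\Bigr)+17^2=O(n).
\]
The other claims follow from (L1), (L3) and Lemma~\ref{lem:levels}(d), by induction on $k$.
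\end{proof}

\subsection{Layer 2: Flags}

Each line is labelled either as unflagged, or by a \emph{flag} in $\Z/2M\Z$.
\begin{enumerate}
\item[(F1)] Flagged lines have bit $0$.
A line of odd index is flagged if and only if its index is $1$.
\item[(F2)] Along any line, consider the nodes at which the crossing line is flagged.
These flags increase by one from each such node to the next.
\item[(F3)] Where a line has role $1$, the crossing line is flagged if and only if
the line crossed at the previous active site has flag $0$.
\end{enumerate}

In the standard tiling, a line $x$ with $\nu(x)=k$ is flagged when $x\equiv2^k\pmod{P_k}$,
and its flag is then $(x-2^k)/P_k$.
Rule (F1) holds because $P_0=2T$ and $2^{k+2}$ divides $P_k$, and rule (F2) is clear.
The lines of valuation $k$ with flag $0$ are those congruent to $2^k$ modulo $P_{k+1}$,
which gives (F3).

\begin{lemma}\label{lem:flags}
Let $k\leq k^*$. The following hold in $\omega$, and likewise for rows.
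\begin{enumerate}
\item[(a)] A column $x$ of level $k+1$ is flagged if and only if the column $x-2^k$,
which has level $k$, has flag $0$.
\item[(b)] If some column of level $k$ is flagged, then the flagged columns of level $k$
are the elements of a residue class modulo $P_k$ that lie in $[\min V_k,\max V_k]$.
\item[(c)] If $10P_k\leq n$, then some column of level $k$ is flagged.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) is rule (F3), applied along a row of level $k$.
Items (b) and (c) hold for $k=0$ by (F1).
Suppose that they hold for $k$.
If no column of level $k$ is flagged, then by (a) neither is any column of level $k+1$.
Otherwise, (F2) shows that the columns of level $k$ with flag $0$
are the elements of a residue class modulo $2MP_k=P_{k+1}$ that lie in $[\min V_k,\max V_k]$.
Together with (a), this gives (b) for $k+1$.

If $10P_{k+1}\leq n$, we are in the second case,
and some column $x$ of level $k$ with flag $0$ lies within $P_{k+1}$ of $n/2$.
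It has bit $0$, so the rows of level $k$ have role $0$ at $x$ and role $1$ at $x+2^k$.
The column $x+2^k$ thus has level $k+1$ and is flagged.
\end{proof}

\subsection{Layer 3: Weights and Free Bits}

Each line is labelled by a \emph{weight} in $[0,D]$, where $D:=\max(d_0,B-1)$.
\begin{enumerate}
\item[(W1)] Lines of odd index have weight $d_0$.
The two lines through a node have the same weight.
\item[(W2)] A node whose column is flagged carries an arbitrary binary word,
whose length is the weight of that column. All other sites carry the empty word.
\end{enumerate}
The letters of these words are the \emph{free bits}. No other rule refers to them.

In the standard tiling, the lines of valuation $k$ have weight $d_k$.
In $\omega$, for $k\leq k^*$, every row of level $k$ meets every column of level $k$ at a node.
All these lines therefore have the same weight, which we denote by $e_k$. Note that $e_0=d_0$.

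\subsection{Layer 4: Certifying the Weights}

\subsubsection{The Verifier}

Let $\Sigma:=[0,B-1]\cup\{\#\}$. For a word $u=u_1\cdots u_k$ over $[0,B-1]$, put
\[
\val(u):=\frac{d_0}{n_0}+\sum_{j=1}^k\frac{u_j}{n_j}.
\]
We define a nondeterministic machine $\Ver$, whose heads start at cell $0$ and never move to its left.
Its first tape holds letters of $\Sigma$.
Its second tape holds a letter and a weight in each even cell, and is blank in the odd cells.
Its other tapes are blank.
Let $u$ and $u'$ be the words spelled before the first $\#$ on the first and second tapes,
and let $e$ be the weight in cell $0$ of the second tape. The machine does the following:
\begin{enumerate}
\item It reads $u$ and $u'$, and rejects unless $u'=ue$.
\item It runs $\Cert$ on input $n_{|u|}$, obtaining a rational $q$.
\item It accepts if and only if $\val(u)\leq q+1/n_{|u|}$.
\end{enumerate}
Once in its accepting state, the machine idles.
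If $\Ver$ accepts, then
\begin{equation}\label{eq:verifier}
u'=ue\qquad\text{and}\qquad\val(u)\leq h+\frac{1}{n_{|u|}} .
\end{equation}

\begin{lemma}\label{lem:time}
If $T$ is large enough, then for every $k\geq0$ the machine $\Ver$ has an accepting run
of fewer than $T_k$ steps on $u=d_1\cdots d_k$, $u'=ud_{k+1}$ and $e=d_{k+1}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:expansion} we have $\val(u)\leq h$,
and some branch of $\Cert$ gives $q\geq h-1/n_k$. So an accepting run exists.
Let $\Ver$ start by printing $T$ and $d_0$ in binary, in $O(\log T)$ steps,
and then follow a procedure that does not depend on $T$.
The running time is at most $n_k^c$ times a fixed polynomial in $\log n_k$.
It is thus at most
\[
C'n_k^{c'}=C'(4T)^{c'}B^{c'k}\leq C'(4T)^{c'}M^k,
\]
with $C'$ independent of $k$ and $T$. This is less than $TM^k$ when $T$ is large.
\end{proof}

We fix such an even $T$ from now on.

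\subsubsection{Embedding the Verifier}

To simulate several tapes without slowing down,
we guess the sequence of transitions and check it on each tape separately,
an idea due to Book, Greibach and Wegbreit~\cite{BGW70}.

Each column is labelled by a \emph{letter} in $\Sigma$, which must be $\#$ if its index is odd.
Each unflagged row is labelled by a transition of $\Ver$.
This specifies a starting state, an ending state,
and, for every tape, a symbol read, a symbol written and a move.
By convention, a flagged row ends in the initial state of $\Ver$.

Each site receives a \emph{cell} from below and passes one upwards.
A cell records, for every tape, a symbol and whether a head is present.
It passes unchanged through the sites that are not nodes.
At the nodes, the rules are as follows.
\begin{enumerate}
\item[(C1)] In a flagged row, the outgoing cell is reset.
The first tape gets the letter of the column.
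If the row has role $0$, the second tape gets the letter and the weight of the column
at the next active site of the row.
All other symbols are blank.
The heads are present if and only if the column has flag $0$.
\item[(C2)] In an unflagged row, the transition is applied to every tape.
A symbol under an incoming head must be the one the transition reads,
and is replaced by the one it writes. Other symbols are unchanged.
Each head stays, or moves to the nearest node of the row on the left or on the right,
as the transition specifies.
\item[(C3)] Consider two consecutive nodes of a column.
If the upper row is unflagged, it starts in the state in which the lower row ends.
If the upper row is flagged, the lower row ends in the accepting state.
\end{enumerate}

In the standard tiling, let $x=2^k+i2^{k+1}$ be a column of valuation $k$, and let $j=i\bmod T_k$.
Its letter is $d_{j+1}$ if $j<k$, and $\#$ otherwise. Note that $k<T_k$.
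On the grid of valuation $k$, rule (C1) then starts copies of $\Ver$ that are $2MT_k$ cells apart,
all on the same input, namely that of Lemma~\ref{lem:time}.
We label the $T_k-1$ rows of valuation $k$ between two consecutive flagged ones
by the transitions of an accepting run, completed by idle steps.
Each copy stays within its first $T_k$ cells, so (C1)--(C3) hold.
This completes the definition of $\T$ and of the standard tiling.

\section{Counting Locally Admissible Patterns}\label{sec:counting}

We keep the notations of the previous section.
Implicit constants now depend only on $\T$.

\subsection{Soundness of the Weights}

Assume that $n\geq10P_1$, and let $K$ be the largest integer with $10P_{K+1}\leq n$.
Since $P_k\geq2^{k+2}$, we have $K+1\leq k^*$. By maximality of $K$,
\begin{equation}\label{eq:precision}
n_K\geq P_K=\frac{P_{K+2}}{4M^2}>\frac{n}{40M^2}.
\end{equation}

\begin{proposition}\label{prop:sound}
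The weights of $\omega$ satisfy
\[
\sum_{k=0}^K\frac{e_k}{n_k}\leq h+\frac1{n_K}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:flags}, there is a flagged column $x_{K+1}$ of level $K+1$
within $P_{K+1}$ of $n/2$.
For $k=K,\dots,0$, put $x_k:=x_{k+1}-2^k$.
By Lemma~\ref{lem:flags}(a), the column $x_k$ has level $k$ and flag $0$.

Fix $k\leq K$. Any column within $3P_k$ of $x_k$ is at distance at most
\[
P_{K+1}+2^{K+1}+3P_K\leq2P_{K+1}\leq n/5
\]
from $n/2$, so it lies strictly between the endpoints of $V_k$.
By Lemma~\ref{lem:flags}, there are two flagged rows of level $k$ at distance $P_k$,
with $T_k-1$ unflagged rows of level $k$ between them.
By Lemma~\ref{lem:levels}, in this region,
consecutive nodes along a line of level $k$ are consecutive crossings with lines of level $k$.

Regard the column $x_k+i2^{k+1}$ as cell number $i$.
At the lower flagged row, (C1) places the heads in cell $0$,
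and in no other cell $i$ with $|i|\leq2T_k$.
Heads move by at most one cell per step.
Hence no other head visits the cells $0,\dots,T_k-1$ before the upper flagged row.
By (C2) and (C3), the labels of the intermediate rows form an accepting run of $\Ver$
on the input written by (C1).

In this input, cell $i$ of the first tape holds the letter of column $x_k+i2^{k+1}$.
Since $x_k$ has bit $0$, the row has role $0$ at the even cells.
So cell $2i$ of the second tape holds the letter and the weight of column
\[
x_k+2i\cdot2^{k+1}+2^k=x_{k+1}+i2^{k+2}.
\]
Let $u^{(k)}$ be the word spelled by the columns $x_k+i2^{k+1}$, $i\geq0$, before the first $\#$.
Since $\Ver$ accepts, both $u^{(k)}$ and $u^{(k+1)}$ are well defined,
and~\eqref{eq:verifier} gives $u^{(k+1)}=u^{(k)}e_{k+1}$.

The column $x_0$ has odd index, so $u^{(0)}$ is empty.
Thus $u^{(K)}=e_1\cdots e_K$.
The result follows from the inequality in~\eqref{eq:verifier} at level $K$, as $e_0=d_0$.
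\end{proof}

\subsection{The Surface Bound}

\begin{theorem}\label{thm:surface}
The tileset $\T$ satisfies
\[
\log Z_\T(n,n)\leq hn^2+O(n)\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{\log Z_\T(n,n)}{n^2}\geq h .
\]
\end{theorem}

\begin{proof}
For the upper bound we may assume $n\geq10P_1$.
We first show that there are only $2^{O(n)}$ possibilities for $\omega$
once the values of the free bits are erased.
Specify the following data:
\begin{itemize}
\item the labels of the $2n$ lines;
\item the roles at the $O(n)$ irregular sites;
\item the state in which each automaton enters each line;
\item the cells entering the bottom row.
\end{itemize}
This takes $O(n)$ bits.
By Corollary~\ref{cor:regular}, all roles are now determined.
So are the states of the column automata, which read only labels and roles.
Given the cells entering a row, the states of its automata and its outgoing cells are determined.
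We thus recover the pattern row by row.

Next, we bound the number of free bits in $\omega$.
The irregular sites carry $O(n)$ of them.
There are at most $n/2^{k+1}+1$ rows of level $k$,
and by Lemma~\ref{lem:flags} at most $n/P_k+1$ flagged columns of level $k$.
By Corollary~\ref{cor:regular}, the regular sites therefore carry at most
\[
\sum_{k\leq k^*}e_k\Bigl(\frac{n}{P_k}+1\Bigr)\Bigl(\frac{n}{2^{k+1}}+1\Bigr)
=n^2\sum_{k\leq k^*}\frac{e_k}{n_k}+O(n)
\]
free bits. By Proposition~\ref{prop:sound} and~\eqref{eq:precision},
\[
\sum_{k\leq k^*}\frac{e_k}{n_k}\leq h+\frac1{n_K}+\sum_{k>K}\frac{D}{n_k}
\leq h+\frac{1+D}{n_K}=h+O(1/n).
\]
So $\omega$ has at most $hn^2+O(n)$ free bits, which proves the upper bound.

For the lower bound, restrict the standard tiling to $[1,n]^2$.
For every fixed $J$, it has at least
\[
\sum_{k\leq J}d_k\Bigl\lfloor\frac{n}{P_k}\Bigr\rfloor\Bigl\lfloor\frac{n}{2^{k+1}}\Bigr\rfloor
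\]
free bits, and every choice of their values is locally admissible.
The lower limit is thus at least $\sum_{k\leq J}d_k/n_k$,
which tends to $h$ by~\eqref{eq:expansion}.
\end{proof}

\section{Realising Certifiable Entropies}\label{sec:realisation}

\subsection{The Realisation Theorem}

\begin{theorem}\label{thm:realisation}
Let $h\geq0$ be certifiable in time $n^c$ for some $c<1$.
Then $h$ is the entropy of a block gluing $\Z^2$ SFT.
\end{theorem}

\begin{proof}
If $h=0$, take the full shift on one symbol.
If $h>0$, we may assume $c>0$.
By Theorem~\ref{thm:surface}, the tileset of Section~\ref{sec:construction}
satisfies the hypotheses of Theorem~\ref{thm:padding}.
\end{proof}

The same numbers are realised in every dimension $d\geq3$,
by placing independent configurations on parallel planes.

\subsection{Digit Sequences of Entropies}

For a binary sequence $s=(s_i)_{i\geq1}$ and an integer $K\geq2$, let
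\[
h_K(s):=\sum_{i\geq1}s_i2^{-Ki},\qquad
\cut(s):=\bigl\{u\in\{0,1\}^*: u\leq_{\mathrm{lex}}s_1\cdots s_{|u|}\bigr\}.
\]
We define $h_K(u)$ for a finite word $u$ by the corresponding finite sum.
On words of length $m$, the map $h_K$ is strictly increasing for the lexicographic order,
and its values are multiples of $2^{-Km}$. Moreover,
\begin{equation}\label{eq:tail}
0\leq h_K(s)-h_K(s_1\cdots s_m)\leq\tfrac13\,2^{-Km}.
\end{equation}

\begin{corollary}\label{cor:digits}
Each of the following statements implies the next one.
If $\cl{AM}=\cl{NP}$, they are all equivalent.
\begin{enumerate}
\item The language $\cut(s)$ belongs to $\cl{NE}$.
\item For all large enough $K$, the number $h_K(s)$ is the entropy of a block gluing $\Z^2$ SFT.
\item For some $K\geq2$, the number $h_K(s)$ is the entropy of a block gluing $\Z^2$ SFT.
\item The language $\cut(s)$ has an Arthur--Merlin protocol
that runs in time $2^{O(m)}$ on words of length $m$.
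\end{enumerate}
\end{corollary}

\begin{proof}
Assume that $\cut(s)$ is accepted in nondeterministic time $O(2^{am})$, with $a>0$.
On input $n$, let $m=\lceil(\log n)/K\rceil$.
Guess a word $u$ of length $m$ and a run on $u$.
Output $h_K(u)$ if the run accepts, and $0$ otherwise.
By~\eqref{eq:tail}, this certifies $h_K(s)$ in time $n^{a/K}$.
Theorem~\ref{thm:realisation} applies as soon as $K>a$.
This proves the first implication, and the second one is trivial.

Assume the third statement. Given $u$ of length $m$,
run the protocol of Theorem~\ref{thm:obstruction} with $n=2^{Km+1}$ and $q=h_K(u)-1/n$.
If $u\in\cut(s)$, then $q\leq h_K(s)-1/n$.
Otherwise~\eqref{eq:tail} gives $h_K(u)\geq h_K(s)+\frac23\,2^{-Km}$, so that $q>h_K(s)$.
This proves the fourth statement.

Finally, if $\cl{AM}=\cl{NP}$, the fourth statement implies the first
by padding inputs of length $m$ to length $2^m$.
\end{proof}

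\subsection{Hardness of Approximating the Entropy}

\begin{corollary}\label{cor:hardness}
\leavevmode
\begin{enumerate}
\item For every $c<1$, there is a block gluing $\Z^2$ SFT whose entropy
cannot be approximated within $1/n$ in deterministic time $O(n^c)$.
\item Suppose that the entropy of each block gluing $\Z^2$ SFT can be approximated within $1/n$
in time polynomial in $n$. Then every unary language in $\cl{NE}$ belongs to
$\cl{E}=\cl{DTIME}(2^{O(m)})$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first item, choose a rational $c'$ with $\max(c,0)<c'<1$.
Take a standard enumeration of the deterministic machines in which each occurs infinitely often.
We define $s$ inductively.
Given $v=h_2(s_1\cdots s_{j-1})$, run the $j$-th machine on input $n=4^{j+1}$
for $4^{\lceil c'j\rceil}$ steps.
Set $s_j=1$ if it outputs a rational $q\leq v+\frac23\,4^{-j}$, and $s_j=0$ otherwise.

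By~\eqref{eq:tail}, any output of this run differs from $h_2(s)$ by at least $\frac13\,4^{-j}>1/n$.
A machine that runs in time $O(n^c)$ finishes within the allotted time when $j$ is large,
so it does not approximate $h_2(s)$ within $1/n$.
On the other hand, efficient universal simulation~\cite{HS66} computes $s_1\cdots s_m$
in time $4^{c'm}m^{O(1)}$.
Hence $h_2(s)$ is certifiable in time $n^{c''}$ for any $c''\in(c',1)$,
and Theorem~\ref{thm:realisation} applies.

For the second item, let $L\in\cl{NE}$ be unary, and set $s_j=1$ if and only if $1^j\in L$.
Then $\cut(s)\in\cl{NE}$: given $u$ of length $m$, guess a word $u'\geq_{\mathrm{lex}}u$ of length $m$
and an accepting run on $1^j$ for each $j$ with $u'_j=1$.
By Corollary~\ref{cor:digits}, some $h_K(s)$ is the entropy of a block gluing $\Z^2$ SFT.
By~\eqref{eq:tail}, an approximation of it within $\frac14\,2^{-Km}$ reveals $s_m$.
Under the hypothesis, this takes time $2^{O(m)}$.
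\end{proof}

\begin{remark}[The Exponent]\label{rmk:exponent}
Suppose that Theorem~\ref{thm:realisation} held for some $c>1$.
Let $L$ be any set of positive integers accepted in nondeterministic time $t(j)=2^{c2^j}$ on input $j$.
The number $\sum_{j\in L}2^{-2^j}$ is certifiable in time $n^c$:
guess accepting runs for elements $j$ of $L$ with $2^{2^j}\leq2n$, and output the corresponding sum.
It would therefore be the entropy of a planar block gluing SFT.
Theorem~\ref{thm:obstruction}, with $n=8\cdot2^{2^j}$,
would then decide $L$ in deterministic time $2^{O(t(j)^{1/c})}$.
No such general improvement on exhaustive search is known.
\end{remark}

\appendix

\section{Notations}\label{app:notations}

\begin{tabular}{p{.25\textwidth}p{.68\textwidth}}
$N_X(n)$ & number of globally admissible $n\times n$ patterns of $X$\\
$Z_\T(a,b)$ & number of locally admissible $a\times b$ patterns of $\T$\\
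$W_m$ & set of framed patterns\\
$X_g(\T)$ & SFT of rectangular pieces of $\T$ separated by blank corridors\\
$V_k$, $H_k$ & columns and rows that remain at stage $k$ of the reconstruction\\
$T_k=TM^k$ & period of the flagged lines, counted in lines of level $k$\\
$P_k=2^{k+1}T_k$ & the same period, counted in sites\\
$n_k=4TB^k$ & inverse density of the nodes of level $k$ that carry free bits\\
$d_k$ & digits of $h$, used as weights in the standard tiling\\
$e_k$ & weights in an arbitrary locally admissible square\\
$\Cert$, $\Ver$ & certifying machine for $h$, and the verifier built from it\\
$h_K(s)$, $\cut(s)$ & number with digits $s$ in base $2^K$, and left cut of $s$
\end{tabular}

\end{document}
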